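\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newtheorem{observation}{Observation}
\newcommand{\opt}{{\rm opt}}
\newcommand{\cost}{{\rm cost}}

\title{A linear kernel for convex recoloring of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give a kernel with at most $(13+\varepsilon)k+2$ vertices for the NP-hard problem of deciding whether a vertex-colored tree can be made convex by changing the colors of at most $k$ vertices. The best previous bound, which dates from 2007, is $O(k^2)$. Starting from any recoloring of cost $s$, we identify subtrees on which all optimal recolorings agree and outside of which only $O(s)$ colored vertices remain. We then cut these subtrees out and reassemble what is left into a tree. For fixed $\varepsilon>0$, the kernel is computed in $O(n+k^2)$ time and the parameter does not increase. We also obtain linear kernels for partially colored trees, for trees with integer weights, for leaf-colored binary phylogenetic trees, and for strings.
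\end{abstract}

\section{Introduction}

Evolutionary histories are commonly modeled by trees, with the sampled species at the leaves and their unobserved ancestors in the interior \cite{SS03}. A \emph{character}, such as a morphological trait or a position in an alignment, assigns a state to each species, and so it can be viewed as a coloring of some of the vertices. The character could have evolved without any state arising twice precisely when the coloring is \emph{convex}, that is, when it extends to a coloring of the whole tree in which every color class is connected. Real characters are often not convex, and one would like to know whether a few exceptional species are to blame.

This article is about the measure that Moran and Snir \cite{MS08} introduced for this purpose. The problem \textsc{Convex Recoloring} asks whether a given coloring of an $n$-vertex tree can be made convex by changing the colors of at most $k$ vertices. It is NP-hard on paths \cite{MS08}, even if no color occurs more than twice \cite{KK09}. There are polynomial-time approximation algorithms with ratio 2 on paths \cite{MS07} and ratio $2+\varepsilon$ on trees \cite{BFR08}. The problem is fixed-parameter tractable in $k$ \cite{MS08} and has single-exponential algorithms \cite{BB06,PHN08,Raz07}. It has also been studied on more general graphs and by integer programming; see \cite{LML26} for a recent account.

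Our interest is in \emph{kernelization}: how far can an instance be shrunk in polynomial time, when size is measured against $k$? In 2007, Bodlaender, Fellows, Langston, Ragan, Rosamond and Weyer \cite{BFL11} obtained a kernel with $O(k^2)$ vertices. Bodlaender and Comas \cite{BC10} extended the quadratic bound to instances with integer weights, and preprocessing rules for leaf-colored trees were given in \cite{BB06}. To our knowledge, no subquadratic kernel has been found since, which leaves open whether the problem has a linear kernel. We show that it does. Our kernel has at most $(13+\varepsilon)k+2$ vertices, and this is optimal up to the constant factor unless ${\rm P}={\rm NP}$.

There are two obstacles to a linear bound. The first is to recognize which vertices matter. A monochromatic region can act as a barrier between two occurrences of another color. A barrier that costs more than $k$ to cross is certainly respected, but an instance may have $\Theta(k)$ barriers that each cost about $k/2$. We therefore compare the cost of a barrier with what could be gained by crossing it, and we use one budget for all barriers together. An approximate solution of cost $s$ releases $2s$ units of charge, which travel towards the root and are absorbed by correctly colored vertices. Where correctly colored vertices outweigh the charge that reaches them, we find a subtree, called a \emph{core}, on which all optimal solutions agree. The weight outside the cores is paid for by the absorbed charge.

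The second obstacle is to express that the cores cannot be recolored. Protecting each of them with $k+1$ vertices would make the instance quadratic again. Instead, we delete the cores and attach all remaining pieces to a single heavy barrier. The option of extending a core into a piece is simulated by a gadget that is no heavier than the vertices it serves.

Several ingredients have precedents. Fixing the colors of some vertices, and later replacing these annotations by gadgets, is also the plan followed in \cite{BFL11}. Results that determine part of an optimal solution go back to Nemhauser and Trotter \cite{NT75}, and our bottom-up computation resembles strong pruning for prize-collecting Steiner trees \cite{JMP00}. The main new ingredient is the construction of the cores, together with the exchange argument that justifies it.

\section{Preliminaries}

\subsection{Notation and terminology}

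\noindent{\bf Trees.} A \emph{subtree} of a forest is a non-empty set of vertices that induces a connected subgraph. The intersection of two subtrees is empty or a subtree. In a rooted tree $T$, we write $T_v$ for the set consisting of $v$ and its descendants. The \emph{top} of a subtree is its vertex closest to the root. We frequently use the following fact: a subtree that does not contain $v$ is either contained in $T_v\setminus\{v\}$ or disjoint from $T_v$. For a real function $f$ on vertices and a vertex set $X$, we set $f(X)=\sum_{v\in X}f(v)$.

\medskip
\noindent{\bf Colorings and recolorings.} A \emph{colored forest} $(F,C,w)$ consists of a forest $F$, a partial function $C$ from its vertices to a set of colors, and a weight function $w$. The weight of a colored vertex is a positive integer, and the weight of an uncolored vertex is zero. We write $w(F)$ for the total weight.

A \emph{recoloring} $R$ is a family of pairwise disjoint vertex sets $R_c$, one for each color $c$, each of which is empty or a subtree. These sets are the \emph{classes} of $R$. Thus, all recolorings in this article are convex. We say that $R$ \emph{retains} a colored vertex $v$ if $v\in R_{C(v)}$. The total weight of the colored vertices that are not retained is $\cost(R)$, and the minimum cost of a recoloring is $\opt(F,C,w)$, or $\opt(F)$ for short.

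A recoloring is \emph{total} if its classes cover all vertices. In a tree, any recoloring can be made total in linear time, and at no extra cost, by growing its classes along edges. Hence the following agrees with the usual definition of the problem.

\medskip
\noindent\textsc{Convex Recoloring}\\
\emph{Input:} A colored tree $(T,C,w)$ and an integer $k\geq 0$.\\
\emph{Question:} Is $\opt(T,C,w)\leq k$?

\medskip
An instance is \emph{unweighted} if all colored vertices have weight one, and it is \emph{totally colored} if all vertices are colored. An unweighted instance is \emph{phylogenetic} if its leaves are colored and all other vertices are uncolored and have degree 3. A \emph{string} is an unweighted, totally colored path.

\medskip
\noindent{\bf Parameterized algorithms.} A \emph{kernelization} is a polynomial-time algorithm that either decides an instance or replaces it by an equivalent one, the \emph{kernel}, whose size and parameter are bounded by a function of $k$; see \cite{FLSZ19}. We call a kernel \emph{linear} if it has $O(k)$ vertices. Running times refer to a word RAM with unit-cost arithmetic on weights, and colors are integers of size $O(n)$, where $n$ is the number of vertices.

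\subsection{Approximate recolorings}

Our reductions take an approximate solution as input. We use the following published results. They allow non-negative weights, so an uncolored vertex can be treated as a colored vertex of weight zero.

\begin{theorem}\label{t:approx}
Let $(T,C,w)$ be a colored tree with $n$ vertices.
\begin{enumerate}
\item[(a)] {\rm\cite{BFR08}} For each fixed $\varepsilon>0$, a recoloring of cost at most $(2+\varepsilon)\opt(T)$ can be computed in $O(n^2)$ time.
\item[(b)] {\rm\cite{MS07}} If $T$ is a path, then a recoloring of cost at most $2\,\opt(T)$ can be computed in $O(n^2)$ time.
\end{enumerate}
\end{theorem}

The next lemma is needed only for the running time of our algorithm. It is a fast implementation of the local-ratio 4-approximation of Moran and Snir \cite{MS07}, and its proof can be found in the appendix.

\begin{lemma}\label{l:fast}
Let $(T,C,w)$ be a colored tree with $n$ vertices. Then a recoloring of cost at most $4\,\opt(T)$ can be computed in $O(n)$ time.
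\end{lemma}

\section{Main result and an outline of the argument}

We now state our main result, which is proved in Section~\ref{sec:together}.

\begin{theorem}\label{t:main}
Fix $\varepsilon>0$, and let $(T,C,w,k)$ be an instance of \textsc{Convex Recoloring} with $n$ vertices. In $O(n+\min\{n,k\}^2)$ time, one can either decide the instance or compute an equivalent instance $(T',C',w',k')$ with $k'\leq k$ that satisfies any chosen one of the following statements.
\begin{enumerate}
\item[(a)] The total weight is at most $(13+\varepsilon)k+2$, and fewer vertices are uncolored than colored. If the input is unweighted or totally colored, then so is the output.
\item[(b)] If the input is phylogenetic, then the output is phylogenetic and has at most $(14+\varepsilon)k+2$ leaves.
\item[(c)] If the input is a string, then the output is a string with at most $24k$ vertices.
\end{enumerate}
\end{theorem}

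In particular, (a) gives a kernel with at most $(13+\varepsilon)k+2$ vertices for totally colored trees, and with fewer than twice as many for arbitrary colored trees. Given a recoloring of cost $s$, the proof proceeds as follows.
\begin{enumerate}
\item In Section~\ref{sec:cores}, we assign a core to some of the colors. Every optimal recoloring contains each core in the class of its color. The weight outside the cores is at most $6s$, even if the colors that have a core are counted twice.
\item Reduction 1 deletes the cores. Its gadgets double the remaining weight of exactly those colors that have a core, so the result is a forest of weight at most $6s$.
\item Reduction 2 turns the forest into a tree of the required type, and Reduction 3 removes superfluous uncolored vertices.
\end{enumerate}

\section{Subtrees on which all optimal recolorings agree}\label{sec:cores}

Throughout this section, $(T,C,w)$ is a colored tree, rooted at an arbitrary vertex, and $B$ is a total recoloring of cost $s$.

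\subsection{Charges, surpluses and cores}

We call the non-empty classes $B_d$ \emph{blocks}, and we write $t_d$ for the top of $B_d$. For $v\in B_d$, let $D(v)=B_d\cap T_v$. Let $U$ be the set of colored vertices that $B$ retains, and let $S$ be the set of all other colored vertices. For each color $c$, set
$$\sigma_c=w(S\cap C^{-1}(c)).$$
Then $w(S)=\sum_c\sigma_c=s$. Note that every vertex of color $c$ outside $B_c$ belongs to $S$. Lastly, set $u(v)=w(v)$ if $v\in U$, and $u(v)=0$ otherwise.

We process the blocks in order of non-increasing depth of their tops, and we assign a number $\pi_d$ to each block $B_d$. For $v\in B_d$, define
$$a(v)=w(\{v\}\cap S)+\sum_{e\,:\,t_e\text{ is a child of }v}\pi_e,\qquad g(v)=u(v)-a(v),\qquad \delta(v)=g(D(v)).$$
We call $a(v)$ the \emph{charge} at $v$ and $\delta(v)$ the \emph{surplus} of $v$. Among the vertices of $B_d$ with maximum surplus, let $z_d$ be one of maximum depth. Set
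\begin{equation}\label{eq:pi}
\mu_d=\max\{\delta(z_d),0\}\qquad\text{and}\qquad \pi_d=\sigma_d+\mu_d-\delta(t_d).
\end{equation}
Since $\mu_d\geq\delta(t_d)$, all numbers $\pi_d$, and therefore all charges, are non-negative. Informally, $\pi_d$ bounds what a recoloring can gain by letting a class use the edge above $t_d$.

We say that a color $d$ is \emph{firm} if it has a block and
\begin{equation}\label{eq:firm}
\delta(z_d)>\sigma_d+u(B_d\setminus D(z_d)).
\end{equation}
The \emph{core} $K_d$ of a firm color $d$ is the set of all $v\in D(z_d)$ such that every vertex on the path from $z_d$ to $v$ has positive surplus. By (\ref{eq:firm}), $K_d$ is a subtree with top $z_d$. Let $K$ be the union of all cores. One postorder traversal computes all surpluses, so the cores can be found in $O(n)$ time.

For an example, take the string with colors $1,1,2,1$, root it at its first vertex, and let $B$ give color 1 to all vertices. The surpluses are $2,1,0,1$. Color 1 is firm, and its core consists of the first two vertices. Indeed, an optimal recoloring gives up either the third or the fourth vertex.

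\subsection{Every optimal recoloring contains the cores}

\begin{theorem}\label{t:cores}
Let $R$ be an optimal recoloring of $(T,C,w)$, and let $d$ be a firm color. Then $K_d\subseteq R_d$.
\end{theorem}

\begin{proof}
Suppose that $K_d\not\subseteq R_d$. We construct a subtree $Q$ and obtain a cheaper recoloring $R'$ by restoring $B$ on $Q$.

\medskip
\noindent{\bf Step 1. The part of $Q$ in $B_d$.} Write $z=z_d$. We define a subtree $Q_d\subseteq B_d$ and a number $\lambda$ by distinguishing three cases.
\begin{enumerate}
\item[(i)] Suppose that $R_d\cap D(z)=\emptyset$. Set $Q_d=D(z)$ and $\lambda=\sigma_d+u(B_d\setminus D(z))$. By (\ref{eq:firm}), we have $g(Q_d)=\delta(z)>\lambda$.
\item[(ii)] Suppose that $R_d\cap D(z)\neq\emptyset$ and $z\notin R_d$. Then the top $y_d$ of $R_d$ is a proper descendant of $z$. It lies on a path from $z$ to a vertex of $D(z)$, so $y_d\in B_d$. Set $Q_d=D(z)\setminus D(y_d)$ and $\lambda=0$. By the choice of $z$, we have $g(Q_d)=\delta(z)-\delta(y_d)>0$.
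\item[(iii)] Suppose that $z\in R_d$. Then there is a vertex $x\in K_d\setminus R_d$ whose parent is in $R_d$, and so $R_d\cap T_x=\emptyset$. Set $Q_d=D(x)$ and $\lambda=0$. As $x\in K_d$, we have $g(Q_d)=\delta(x)>0$.
\end{enumerate}
In all cases, $Q_d\cap R_d=\emptyset$ and
\begin{equation}\label{eq:seed}
g(Q_d)>\lambda.
\end{equation}
Let $q$ be the top of $Q_d$.

\medskip
\noindent{\bf Step 2. Growing $Q$ downwards.} Start with $Q=Q_d$, and consider the blocks $B_e$ with $e\neq d$ in order of non-decreasing depth of their tops. Call $e$ \emph{reached} if $t_e$ has a parent in $Q$ and some class of $R$ contains both $t_e$ and its parent. If $e$ is reached, add to $Q$ the following set $Q_e\subseteq B_e$.
\begin{enumerate}
\item[(a)] If $R_e\cap B_e=\emptyset$, set $Q_e=B_e$. Then $g(Q_e)=\delta(t_e)$.
\item[(b)] If $R_e\cap B_e\neq\emptyset$ and $t_e\notin R_e$, then the top $y_e$ of $R_e$ lies in $B_e\setminus\{t_e\}$. Set $Q_e=B_e\setminus D(y_e)$. Then $g(Q_e)=\delta(t_e)-\delta(y_e)$.
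\item[(c)] If $t_e\in R_e$, set $Q_e=\emptyset$. Then $g(Q_e)=0$.
\end{enumerate}
Let $E$ be the set of reached colors. For each $e\in E$, we have $Q_e\cap R_e=\emptyset$. Moreover, $\mu_e$ is non-negative and at least as large as every surplus in $B_e$. By (\ref{eq:pi}), each of the three types therefore satisfies
\begin{equation}\label{eq:reached}
g(Q_e)+\pi_e\geq\sigma_e.
\end{equation}
Each non-empty $Q_e$ with $e\in E$ is a subtree that contains $t_e$. Hence the final set $Q$ is a subtree with top $q$.

\medskip
\noindent{\bf Step 3. The recoloring $R'$.} For each color $c$, set
$$R'_c=\begin{cases}
Q_c & \text{if $c=d$ and (i) applies, or $c\in E$ has type (a),}\\
Q_c\cup R_c & \text{if $c=d$ and (ii) or (iii) applies, or $c\in E$ has type (b),}\\
R_c\cap T_{t_c} & \text{if $c\in E$ has type (c),}\\
R_c\setminus Q & \text{if $c\notin E\cup\{d\}$.}
\end{cases}$$
We first check disjointness. In (ii) and (b), the subtree $Q$ contains the parent of $y_c$ but not $y_c$, so it is disjoint from $T_{y_c}\supseteq R_c$. In (iii), we have $Q\subseteq T_x$ and $R_d\cap T_x=\emptyset$. In (c), $Q$ contains the parent of $t_c$ but not $t_c$, so it is disjoint from $T_{t_c}$. Thus, for every color $c$, we have $R'_c\cap Q\subseteq B_c$ and $R'_c\setminus Q\subseteq R_c$. It follows that the sets $R'_c$ are pairwise disjoint.

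We next check connectivity. The sets in the first and third line are subtrees. In the second line, $Q_c$ and $R_c$ are joined by the edge above $y_c$ or by the edge above $x$. Now let $c\notin E\cup\{d\}$, and assume that $R_c$ meets $Q$, since otherwise $R'_c=R_c$. We claim that
$$R_c\cap T_q\subseteq Q.$$
If not, then the subtree $R_c\cap T_q$ contains adjacent vertices $p\in Q$ and $v\notin Q$. As $Q$ is a subtree with top $q$, the vertex $v$ is a child of $p$. Let $p\in Q_f$. If $v\in B_f$, then $Q_f$ was defined by (ii) or (b), and $v=y_f\in R_f$. This gives $c=f\in E\cup\{d\}$, a contradiction. Otherwise $v=t_e$ for some $e\neq d$, and $e$ is reached because $R_c$ contains $p$ and $v$. Since $t_e\notin Q$, the color $e$ has type (c). Then $v\in R_e$, so $c=e\in E$, again a contradiction. This proves the claim. Consequently $R'_c=R_c\setminus T_q$, which is empty or the intersection of two subtrees. Hence $R'$ is a recoloring.

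\medskip
\noindent{\bf Step 4. Comparing the costs.} A vertex of $U\cap Q_f$ has color $f$. It is retained by $R'$, and it is not retained by $R$ because $Q_f\cap R_f=\emptyset$. So $R'$ gains weight at least $u(Q)$.

Now consider the vertices that are retained by $R$ but not by $R'$. Those in $Q$ are not in $U$, so their weight is at most $w(S\cap Q)$. Those outside $Q$ arise only from (i), (a) and (c). In (i), they have color $d$ and lie outside $D(z)$, so their weight is at most $\lambda$. For a color $e$ of type (a) or (c), they have color $e$ and lie outside $B_e$, so their weight is at most $\sigma_e$. Therefore
$$\cost(R)-\cost(R')\geq u(Q)-w(S\cap Q)-\lambda-\sum_{e\in E}\sigma_e.$$
For each $e\in E$, the parent of $t_e$ lies in $Q$. Since all numbers $\pi_e$ are non-negative, the definition of the charges gives $a(Q)\geq w(S\cap Q)+\sum_{e\in E}\pi_e$. Using (\ref{eq:seed}) and (\ref{eq:reached}), we obtain
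\begin{align*}
\cost(R)-\cost(R')&\geq g(Q)-\lambda+\sum_{e\in E}(\pi_e-\sigma_e)\\
&=\bigl(g(Q_d)-\lambda\bigr)+\sum_{e\in E}\bigl(g(Q_e)+\pi_e-\sigma_e\bigr)>0.
\end{align*}
This contradicts the optimality of $R$. \qed
\end{proof}

\subsection{Little weight lies outside the cores}

For each block $B_d$, let
$$\alpha_d=a(B_d)+\sigma_d-\pi_d.$$
This is the charge that the block absorbs: it receives $a(B_d)$, adds $\sigma_d$, and passes on $\pi_d$. Since $\delta(t_d)=u(B_d)-a(B_d)$, it follows from (\ref{eq:pi}) that
\begin{equation}\label{eq:alpha}
\alpha_d=u(B_d)-\mu_d.
\end{equation}
In particular, $\alpha_d\geq 0$, because $\delta(z_d)\leq u(B_d)$.

\begin{lemma}\label{l:absorb}
Summing over all blocks, we have $\sum_d\alpha_d\leq 2s$.
\end{lemma}
\begin{proof}
Let $B_r$ be the block that contains the root. The blocks partition the vertex set, so $\sum_d a(B_d)=s+\sum_{d\neq r}\pi_d$. Hence $\sum_d\alpha_d=s+\sum_d\sigma_d-\pi_r\leq 2s$. \qed
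\end{proof}

The next lemma shows that each block either has a core that covers all but $\alpha_d$ of its retained weight, or has little retained weight to begin with.

\begin{lemma}\label{l:block}
Let $B_d$ be a block. If $d$ is firm, then $u(B_d\setminus K_d)\leq\alpha_d$. Otherwise, $u(B_d)\leq 2\alpha_d+\sigma_d$.
\end{lemma}
\begin{proof}
Write $z=z_d$. If $\delta(z)\leq 0$, then $d$ is not firm and $u(B_d)=\alpha_d$ by (\ref{eq:alpha}). So assume that $\delta(z)>0$. Then $\mu_d=\delta(z)=u(D(z))-a(D(z))$, and (\ref{eq:alpha}) becomes
\begin{equation}\label{eq:split}
\alpha_d=u(B_d\setminus D(z))+a(D(z)).
\end{equation}

First suppose that $d$ is firm. The set $D(z)\setminus K_d$ is the disjoint union of the sets $D(x)$, taken over all $x\in D(z)\setminus K_d$ whose parent is in $K_d$. Each such $x$ has $\delta(x)\leq 0$, that is, $u(D(x))\leq a(D(x))$. As charges are non-negative, $u(D(z)\setminus K_d)\leq a(D(z))$. Now (\ref{eq:split}) gives $u(B_d\setminus K_d)\leq\alpha_d$.

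Second suppose that $d$ is not firm. By (\ref{eq:firm}) and (\ref{eq:split}), we have $\delta(z)\leq\sigma_d+u(B_d\setminus D(z))\leq\sigma_d+\alpha_d$. Hence $u(B_d)=\alpha_d+\delta(z)\leq 2\alpha_d+\sigma_d$. \qed
\end{proof}

For each color $c$, let $W_c=w(C^{-1}(c)\setminus K)$.

\begin{theorem}\label{t:weight}
We have
$$2\sum_{d\text{ firm}}W_d+\sum_{c\text{ not firm}}W_c\leq 6s.$$
\end{theorem}
\begin{proof}
We apply Lemma~\ref{l:block}. If $d$ is firm, then $2W_d\leq 2u(B_d\setminus K_d)+2\sigma_d\leq 2\alpha_d+2\sigma_d$. If $c$ has a block but is not firm, then $W_c\leq u(B_c)+\sigma_c\leq 2\alpha_c+2\sigma_c$. If $c$ has no block, then $W_c\leq\sigma_c$. By Lemma~\ref{l:absorb}, the total is at most $2\cdot 2s+2s=6s$. \qed
\end{proof}

\section{Three reduction rules}\label{sec:rules}

We keep the notation of Section~\ref{sec:cores}. Some of the gadgets below have several shapes, which serve to keep the output in the same class as the input. A \emph{rooted binary tree} with one leaf is a single vertex.

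\subsection{Reduction 1: Replacing the cores by anchors}

A \emph{piece} is a component of $T-K$ that contains a colored vertex. Since $T$ is a tree, there is at most one edge between a given piece and a given core.

\medskip
\noindent{\bf Reduction 1.} Let $F$ initially be the union of the pieces. For each piece $P$ and each firm color $d$ that occurs in $P$, do the following.
\begin{enumerate}
\item Replace $d$ by a new color $d_P$ on all vertices of $P$ that have color $d$. Let $W$ be their total weight.
\item Add a new rooted tree $A_{P,d}$ of total weight $W$, all of whose colored vertices have color $d_P$. We call this tree an \emph{anchor}.
\item If $T$ has an edge between $K_d$ and a vertex $p\in P$, then join the root of $A_{P,d}$ to $p$. Otherwise, leave $A_{P,d}$ as a separate component.
\end{enumerate}
Finally, set $k'=k-w(S\cap K)$.

\medskip
For a weighted instance, the anchor is a single vertex of weight $W$. For an unweighted instance, it is a path of $W$ colored vertices that is rooted at one end. In the phylogenetic case, we instead use a rooted binary tree with $W$ colored leaves and no other colored vertices. The next lemma holds for all of these shapes.

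\begin{lemma}\label{l:anchors}
Let $F$ be obtained from $T$ by Reduction 1. Then $\opt(T)=w(S\cap K)+\opt(F)$ and $w(F)\leq 6s$.
\end{lemma}
\begin{proof}
The anchors of a firm color $d$ have total weight $W_d$, so the bound on $w(F)$ is Theorem~\ref{t:weight}. Note also that, if a recoloring of $T$ contains each core in the class of its color, then the colored vertices of $K$ that it does not retain are exactly those in $S\cap K$.

First, let $R$ be an optimal recoloring of $T$. By Theorem~\ref{t:cores}, $K_d\subseteq R_d$ for each firm color $d$. We define a recoloring $R^F$ of $F$. If $c$ is not firm, then $R_c$ avoids $K$, so it is contained in one component of $T-K$. Set $R^F_c=R_c$ if this component is a piece, and $R^F_c=\emptyset$ otherwise. For each anchor, set
$$R^F_{d_P}=A_{P,d}\cup(R_d\cap P).$$
If $R_d\cap P\neq\emptyset$, then $R_d$ contains both ends of an edge from $P$ to $K$, and the end in $K$ must lie in $K_d$. So $A_{P,d}$ is joined to a vertex of the subtree $R_d\cap P$, and $R^F_{d_P}$ is connected. The recoloring $R^F$ retains all colored vertices of the anchors, and it retains the same vertices of the pieces as $R$. Hence $\opt(F)\leq\opt(T)-w(S\cap K)$.

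Second, let $R^F$ be any recoloring of $F$. We may assume that only colors occurring in $F$ have non-empty classes. We may also assume that each anchor is contained in the class of its color. To see this, let $A$ be an anchor with color $f$ and weight $W$, and remove $A$ from all classes other than $R^F_f$. These classes stay connected, because at most one edge leaves $A$, and they retain the same vertices as before. If $R^F_f$ meets $A$, then add $A$ to it. Otherwise, replace $R^F_f$ by $A$, which gains weight $W$ and loses weight at most $W$. This does not increase the cost or affect the anchors treated earlier.

Now set $R_c=R^F_c$ for each color $c$ of $T$ that is not firm, and set
$$R_d=K_d\cup\bigcup_P\,(R^F_{d_P}\cap P)$$
for each firm color $d$, where $P$ ranges over the pieces in which $d$ occurs. If $R^F_{d_P}$ meets $P$, then it uses the edge between $A_{P,d}$ and $P$. In this case, the subtree $R^F_{d_P}\cap P$ is adjacent to $K_d$ in $T$. So $R$ is a recoloring of $T$, and its cost is $w(S\cap K)+\cost(R^F)$. \qed
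\end{proof}

If $k'<0$ or $F$ is empty, then Lemma~\ref{l:anchors} decides the instance. From now on, we assume that neither is the case.

\subsection{Reduction 2: Turning the forest into a tree}

We need to connect the components of $F$ while preventing any class from passing between them. A \emph{hub} is a new tree $H$, all of whose colored vertices have one new color $\star$, together with a non-empty set $J$ of its vertices, such that the following holds.
\begin{quote}
$(\ast)$\quad If a vertex set of $H$ is empty or a subtree, and it does not contain $J$, then its weight is at most $w(H)-k'-1$.
\end{quote}

\noindent{\bf Reduction 2A.} Obtain $T'$ from $F$ by adding a hub and joining each component of $F$ by a single edge to a vertex of $J$.

\begin{lemma}\label{l:hub}
Let $T'$ be obtained from $F$ by Reduction 2A. Then $\opt(T')\leq k'$ if and only if $\opt(F)\leq k'$.
\end{lemma}
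\begin{proof}
A recoloring of $F$ extends to $T'$ at the same cost by taking $H$ as the class of $\star$. Conversely, let $R$ be a recoloring of $T'$ of cost at most $k'$. By $(\ast)$, we have $J\subseteq R_\star$. Every path between two components of $F$ meets $J$, so every other class meets at most one component of $F$. Restricting these classes to $F$ gives a recoloring of cost at most $k'$. \qed
\end{proof}

We use the following three hubs.
\begin{enumerate}
\item For a weighted instance, $H$ is a single vertex of weight $k'+1$, and $J$ consists of this vertex.
\item For an unweighted instance, $H$ is a totally colored star with $k'+1$ leaves, and $J$ consists of its center. Then $w(H)=k'+2$, and a subtree that avoids the center has weight one.
\item In the phylogenetic case, $J$ is a path of uncolored vertices, one for each component of $F$. We take two rooted binary trees with $k'+1$ colored leaves each, and join their roots to the two ends of $J$, which may coincide. Then $w(H)=2k'+2$, and a subtree that does not contain $J$ misses one of the two binary trees.
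\end{enumerate}
So $(\ast)$ holds in each case. With the third hub, we join each component of $F$ to its own vertex of $J$. If the component has an edge, then we first subdivide one of its edges by an uncolored vertex and attach the component at that vertex. By Lemma~\ref{l:clean} below, the subdivision does not change the optimum.

A hub cannot be used if the output has to be a path. In this case, we separate the components individually. If $T$ is a string, then each component of $F$ is a totally colored path, since each anchor is either isolated or attached in place of a deleted edge.

\medskip
\noindent{\bf Reduction 2B.} Let $F_1,F_2,\ldots,F_m$ be the components of $F$, all of which are strings. For each $i<m$, let $Z_i$ be a path of $|F_i|$ vertices, all with the same new color, where different paths $Z_i$ have different colors. Let $T'$ be the concatenation $F_1,Z_1,F_2,Z_2,\ldots,Z_{m-1},F_m$.

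\begin{lemma}\label{l:string}
Let $T'$ be obtained from $F$ by Reduction 2B. Then $\opt(T')=\opt(F)$ and $w(T')\leq 2w(F)$.
\end{lemma}
\begin{proof}
The bound on the weight is immediate. Making each $Z_i$ a class shows that $\opt(T')\leq\opt(F)$. Conversely, let $R$ be a recoloring of $T'$. For each color $c$ that occurs in $F$, keep only the part of $R_c$ in the last component $F_j$ that it meets, if there is one. This gives a recoloring of $F$. If $R_c$ also meets $F_i$ with $i<j$, then $Z_i\subseteq R_c$. So we lose at most $|F_i|=|Z_i|$ retained vertices of color $c$ in $F_i$, while $R$ retains no vertex of $Z_i$. Each $Z_i$ is contained in at most one class. Hence the new cost is at most $\cost(R)$. \qed
\end{proof}

\subsection{Reduction 3: Removing uncolored vertices}

\noindent{\bf Reduction 3.} As long as possible, delete an uncolored vertex of degree one or suppress an uncolored vertex of degree two.

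\begin{lemma}\label{l:clean}
Each step of Reduction 3 preserves the optimum of a colored forest. A tree with at least one colored vertex to which no step applies has fewer uncolored than colored vertices.
\end{lemma}
\begin{proof}
We may restrict attention to recolorings in which each non-empty class is the smallest subtree containing the vertices that it retains. Such a class contains no uncolored leaf of the forest, and it contains an uncolored vertex of degree two only together with both its neighbors. So these recolorings correspond one-to-one before and after a step, with equal costs. When no step applies, all leaves are colored and all uncolored vertices have degree at least three. The second statement follows, because a tree with at least one edge has more leaves than vertices of degree at least three. \qed
\end{proof}

\section{Combining the reductions and bounding the size of the kernel}\label{sec:together}

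We apply the reductions twice. The first round shrinks the instance quickly, and the second round improves the constant.

\medskip
\noindent{\bf Proof of Theorem~\ref{t:main}.}
If the instance is unweighted and $k\geq n$, then the answer is yes. So we assume that $k<n$ for unweighted instances.

A \emph{round with ratio $\rho$} starts by computing a total recoloring $B$ of cost $s\leq\rho\cdot\opt(T)$. If $s>\rho k$, then the answer is no. Otherwise, we compute the cores and apply Reduction 1. Unless this decides the instance, we continue with Reduction 2A for (a) and (b), or with Reduction 2B for (c), and we finish with Reduction 3. By Lemmas~\ref{l:anchors}--\ref{l:clean}, the resulting instance is equivalent to the input and has parameter $k'\leq k$. Since $w(F)\leq 6s\leq 6\rho k$, its total weight is at most
\begin{equation}\label{eq:size}
(6\rho+1)k+2\ \text{ for (a)},\qquad (6\rho+2)k+2\ \text{ for (b)},\qquad 12\rho k\ \text{ for (c)}.
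\end{equation}

The output of a round belongs to the same class as its input. For (a) and (c), this is immediate from the shapes of the gadgets. For (b), observe that Reduction 1 does not increase the degree of any vertex of a piece. Together with the shapes of the anchors and of the third hub, this shows that, after Reduction 2A, all degrees are at most three and all colored vertices are leaves. Reduction 3 preserves these properties and leaves only uncolored vertices of degree three.

Apart from the computation of $B$, a round takes time linear in the number of vertices. Indeed, the anchors can be determined by scanning each piece and its incident edges once. There is at most one anchor for each colored vertex, and in the unweighted case the anchors have total weight at most $n$ and the hub has $O(k)$ vertices. In particular, the output has $O(n)$ vertices.

We first run a round with ratio 4, using Lemma~\ref{l:fast}. This takes $O(n)$ time. By (\ref{eq:size}) and Lemma~\ref{l:clean}, it decides the instance or leaves one with $O(\min\{n,k\})$ vertices. On this instance we run a second round, using Theorem~\ref{t:approx}, with ratio $2+\varepsilon/6$ for (a) and (b), and with ratio 2 for (c). This takes $O(\min\{n,k\}^2)$ time. Substituting these ratios into (\ref{eq:size}) gives the bounds $(13+\varepsilon)k+2$, $(14+\varepsilon)k+2$ and $24k$. The statement about uncolored vertices follows from Lemma~\ref{l:clean}. \qed

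\medskip
The proofs in Section~\ref{sec:rules} also show how to turn a recoloring of the kernel of cost at most $k'$ into a recoloring of the input of cost at most $k$. Moreover, a standard argument shows that the number of vertices has the right order of magnitude.

\begin{observation}
Let $\gamma<1$. Unless ${\rm P}={\rm NP}$, \textsc{Convex Recoloring} on unweighted, totally colored trees has no kernel with $\gamma k+O(1)$ vertices.
\end{observation}
\begin{proof}
Instances with $k\geq n$ are trivial. On any other instance with sufficiently many vertices, such a kernelization would decrease the number of vertices. Iterating it would solve the problem in polynomial time, but the problem is NP-hard \cite{MS08}. \qed
\end{proof}

\section{Conclusion and future work}

We have shown that \textsc{Convex Recoloring} has a linear kernel on trees, and that the kernel can be kept within each of the usual classes of instances. We do not claim that the constants are best possible. In the bound for totally colored trees, the hub contributes $k$, and the remainder is six times the cost of the approximate solution. Any polynomial-time approximation with ratio $\rho$ thus yields a kernel with $(6\rho+1)k+2$ vertices. One source of loss in the factor six is that each vertex of $S$ releases charge twice, once at its own position and once at the block of its color. It would be interesting to know whether this can be avoided.

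Theorem~\ref{t:cores} holds for every reference recoloring and every choice of root, and it does not involve $k$. The cores from several runs can therefore be combined and used to fix variables in an integer program. An experimental study could determine how much of a biological instance is settled in this way.

Finally, our exchange argument relies on each block having a unique edge towards the root. Convex recoloring has also been studied on galled networks \cite{MSS11}, where this fails. Does the problem have a kernel whose size is linear in $k$ plus the number of reticulations of the network?

\begin{thebibliography}{99}

\bibitem{BB06} E.~H. Bachoore and H.~L. Bodlaender. Convex recoloring of leaf-colored trees. Technical Report UU-CS-2006-010, Utrecht University, 2006.

\bibitem{BFR08} R.~Bar-Yehuda, I.~Feldman, and D.~Rawitz. Improved approximation algorithm for convex recoloring of trees. \emph{Theory of Computing Systems}, 43(1):3--18, 2008.

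\bibitem{BC10} H.~L. Bodlaender and M.~Comas. A kernel for convex recoloring of weighted forests. In \emph{SOFSEM 2010}, LNCS 5901. Springer, 2010.

\bibitem{BFL11} H.~L. Bodlaender, M.~R. Fellows, M.~A. Langston, M.~A. Ragan, F.~A. Rosamond, and M.~Weyer. Quadratic kernelization for convex recoloring of trees. \emph{Algorithmica}, 61(2):362--388, 2011. Earlier version: Technical Report UU-CS-2007-035, Utrecht University, 2007.

\bibitem{FLSZ19} F.~V. Fomin, D.~Lokshtanov, S.~Saurabh, and M.~Zehavi. \emph{Kernelization: Theory of Parameterized Preprocessing}. Cambridge University Press, 2019.

\bibitem{GT85} H.~N. Gabow and R.~E. Tarjan. A linear-time algorithm for a special case of disjoint set union. \emph{Journal of Computer and System Sciences}, 30(2):209--221, 1985.

\bibitem{HT84} D.~Harel and R.~E. Tarjan. Fast algorithms for finding nearest common ancestors. \emph{SIAM Journal on Computing}, 13(2):338--355, 1984.

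\bibitem{JMP00} D.~S. Johnson, M.~Minkoff, and S.~Phillips. The prize collecting Steiner tree problem: theory and practice. In \emph{SODA 2000}, pages 760--769, 2000.

\bibitem{KK09} I.~A. Kanj and D.~Kratsch. Convex recoloring revisited: complexity and exact algorithms. In \emph{COCOON 2009}, LNCS 5609. Springer, 2009.

\bibitem{LML26} B.~Lin, P.~F.~S. Moura, and R.~Leus. Convex recoloring of general graphs: formulations, polyhedra, and computational experiments. arXiv:2606.30298, 2026.

\bibitem{MS07} S.~Moran and S.~Snir. Efficient approximation of convex recolorings. \emph{Journal of Computer and System Sciences}, 73(7):1078--1089, 2007.

\bibitem{MS08} S.~Moran and S.~Snir. Convex recolorings of strings and trees: definitions, hardness results and algorithms. \emph{Journal of Computer and System Sciences}, 74(5):850--869, 2008.

\bibitem{MSS11} S.~Moran, S.~Snir, and W.-K. Sung. Partial convex recolorings of trees and galled networks: tight upper and lower bounds. \emph{ACM Transactions on Algorithms}, 7(4), 2011.

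\bibitem{NT75} G.~L. Nemhauser and L.~E. Trotter. Vertex packings: structural properties and algorithms. \emph{Mathematical Programming}, 8:232--248, 1975.

\bibitem{PHN08} O.~Ponta, F.~H\"uffner, and R.~Niedermeier. Speeding up dynamic programming for some NP-hard graph recoloring problems. In \emph{TAMC 2008}, LNCS 4978. Springer, 2008.

\bibitem{Raz07} I.~Razgon. A $2^{O(k)}{\rm poly}(n)$ algorithm for the parameterized convex recoloring problem. \emph{Information Processing Letters}, 104(2):53--58, 2007.

\bibitem{SS03} C.~Semple and M.~Steel. \emph{Phylogenetics}. Oxford University Press, 2003.

\end{thebibliography}

\appendix
\section*{Appendix}

\section{Proof of Lemma~\ref{l:fast}}

Root $T$ arbitrarily. Each colored vertex has a \emph{residual weight}, initially $w(v)$, and it is \emph{alive} while its residual weight is positive. The \emph{carrier} of a color $c$ is the smallest subtree that contains all alive vertices of color $c$, or the empty set if there are none. Carriers only shrink during the algorithm. A \emph{certificate} for $c$ at $v$ is a pair of alive vertices of color $c$, possibly equal, whose connecting path contains $v$. It exists if and only if $v$ lies in the carrier of $c$.

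\medskip
\noindent{\bf Finding certificates.} For each color $c$, list its vertices in preorder. The nearest alive entry on either side of a given entry can be found in amortized constant time, using the set union algorithm of \cite{GT85} on intervals. Lowest common ancestors can be found in constant time after linear preprocessing \cite{HT84}.

Suppose that we are given $v$, $c$, and a vertex $p\in T_v$ of color $c$, which need not be alive. The vertices of color $c$ in $T_v$ form an interval of the list that contains $p$. By inspecting $p$ and the nearest alive entries on both sides, we find an alive vertex $x\in T_v$ of color $c$ if there is one. If there is none, then no certificate exists. Otherwise, let $f$ and $l$ be the first and last alive entries of the list. If one of them lies outside $T_v$, then it forms a certificate with $x$. If both lie in $T_v$, then the carrier is contained in $T_v$, and its top is the lowest common ancestor of $f$ and $l$. In this case, a certificate exists if and only if this ancestor is $v$, and then $(f,l)$ is one. So this test takes amortized constant time.

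\medskip
\noindent{\bf The algorithm.} We process the vertices in postorder. At each vertex $v$, we store at most one pair $(c,p)$, where $p\in T_v$ has color $c$. We maintain the invariant that a processed vertex lies in no carrier, except possibly that of its stored color.

The \emph{candidates} at $v$ are the pairs stored at its children, together with $(C(v),v)$ if $v$ is colored. We keep only one candidate of each color. If a carrier contains $v$, then either $v$ has its color, or $v$ has two neighbors in the carrier, one of which is a child. By the invariant, every color whose carrier contains $v$ therefore has a candidate.

While at least two candidates remain, we test two of them. If one has no certificate at $v$, then we discard it. Otherwise, let $X$ be the set of the at most four vertices in the two certificates. We subtract the smallest residual weight in $X$ from the residual weight of every vertex in $X$. When at most one candidate remains, we store it at $v$, and the invariant holds. Each iteration discards a candidate or makes the residual weight of some vertex zero. There are at most $2n$ candidates in total, so the running time is $O(n)$.

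At the end, the carriers are pairwise disjoint and thus form a recoloring $R$. One further test at each vertex determines $R$ explicitly.

\medskip
\noindent{\bf The ratio.} Let $X_1,X_2,\ldots$ be the sets used in the subtraction steps, and let $\eta_1,\eta_2,\ldots$ be the amounts subtracted. For each colored vertex $v$, we have $\sum_{i\,:\,v\in X_i}\eta_i\leq w(v)$, with equality if $v$ is no longer alive at the end. Since $R$ retains all alive vertices, $\cost(R)\leq 4\sum_i\eta_i$. On the other hand, no recoloring retains all vertices of $X_i$, because two different classes would then share a vertex. Hence $\opt(T)\geq\sum_i\eta_i$, and so $\cost(R)\leq 4\,\opt(T)$. \qed

\end{document}
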